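# Convergent expansions of one-loop integrals around arbitrary real kinematic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Package*-X 2.0 expands one-loop tensor integrals with up to four propagators in Taylor series around non-singular points. This article lifts both restrictions. It gives an algorithm that expands a dimensionally regulated one-loop integral with any number of propagators, any rank and any integer weights in any real one-parameter limit. The limit may end on a Landau singularity or stay inside one, and no regions have to be identified. The output is proved to converge to the integral. The power of the logarithm at generic dimension is shown to be at most $\min(n_+,n_-)$, where $(n_+,n_-)$ is the signature of the Gram matrix, and this bound is attained. For real Minkowski momenta there is therefore at most a single such logarithm, at every order of the expansion and for any number of legs.

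**Method summary**

*Nature of problem:* Small-mass, threshold, Regge and other asymptotic expansions of one-loop integrals.

*Solution method:* Residues in a Mellin–Barnes recursion, controlled by a differential equation in an auxiliary mass.

*Restrictions:* Real invariants and quadratic propagators. The results are analytic, and no implementation is reported.

## I. Introduction

The subject of this article is the one-loop tensor integral

$$
T_N^{\mu_1\ldots\mu_P}=\frac{e^{\gamma_E\epsilon}\mu^{2\epsilon}}{\mathrm i\pi^{d/2}}\int d^dk\,
\frac{k^{\mu_1}\cdots k^{\mu_P}}{\prod_{i=0}^{N-1}[(k+p_i)^2-m_i^2+\mathrm i0]^{\nu_i}}
\tag{1}
$$

in $d=d_0-2\epsilon$ dimensions, with integer $d_0$ and $\nu_i$. For $N\le4$, *Package*-X 2.0 [1] evaluates (1) at almost every real point and constructs Taylor series around non-singular ones. The first two limitations listed in [1] are expansions around Landau singularities and incomplete coverage at vanishing Cayley determinant.

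At fixed kinematics much more is now available. There are reductions for vanishing determinants [2–4] and a Mellin–Barnes recursion in $N$ [5]. There is also a construction of the scalar functions from multiple polylogarithms at every order in $\epsilon$ [6, 7].

Singular limits are usually treated by the method of regions [8]. It has been derived when the graph polynomials have coefficients of one sign [9]. Otherwise hidden regions appear, already at one loop [10]. The latest methods find them by a search [11] or from critical points of the Lee–Pomeransky integrand [12, 13]. These methods apply at any loop order, but their completeness has not been proved.

The following result settles the expansion problem at one loop. Let $m_i^2$ and $(p_i-p_j)^2$ be real functions of a parameter $t$, meromorphic at $t=0$, and put

$$Y_{ij}=\tfrac12\left[m_i^2+m_j^2-(p_i-p_j)^2\right].$$

To each nonempty subset $S$ of propagators attach the ratio $r_S=\det Y_S/\det G_S$ of its Cayley and Gram determinants. Section III defines $r_S$ also when both vanish identically. Define

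$$
V=\{\,v_S=\operatorname{ord}_{t=0}r_S\;:\;r_S\not\equiv0,\infty\,\},\qquad w=\min(n_+,n_-),
$$

where $n_\pm$ count the positive and negative eigenvalues of $G_{ij}=(p_i-p_0)\cdot(p_j-p_0)$ for small $t>0$.

**Theorem.** *For every Passarino–Veltman coefficient function $T$ of (1) there is a $t_0>0$, independent of $\epsilon$, such that for $0<t<t_0$*

$$
T=\sum_{v\in V}\;\sum_{l=0}^{w}\;\sum_{j\ge j_0}a_{vlj}(\epsilon)\;t^{\,j/2-v\epsilon}\,\ln^l t ,
\tag{2}
$$

*with integer $j$. Moreover:*

*(a) Each coefficient is produced in finitely many steps by the algorithm of Section IV.*

*(b) The series converges, locally uniformly for $2\epsilon\notin\mathbb Z$. It may therefore be Laurent-expanded in $\epsilon$ term by term.*

*(c) The coefficient $a_{vlj}$ is meromorphic. Its poles lie at $2\epsilon\in\mathbb Z$ and have order at most $w+1-l$.*

In particular, the coefficient of $\epsilon^k$ in $T$ contains at most $\ln^{k+w+1}t$. Real momenta in a Minkowski space of any dimension have $w\le1$. The logarithms that survive at generic $\epsilon$, known as rapidity logarithms [14], then occur at most linearly, and the finite part has at most double logarithms. Euclidean momenta have $w=0$ and give no logarithm at generic $\epsilon$.

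Some parts of (2) are expected from earlier work. General theory gives power–logarithm expansions for parametric integrals [15]. For non-degenerate kinematics the exponents $v\epsilon$ can be read off the known one-loop differential equations [16]. To my knowledge, what is new is the bound by the signature, together with a proven construction of all coefficients that needs no genericity assumption.

Sections II and III put known identities in a form that holds without exceptions. Section IV gives the algorithm, Section V proves convergence and the bounds, and Section VI contains examples. Remainder estimates are collected in the Appendix.

## II. Reduction to scalar functions

Let $K$ be the field of real functions meromorphic at $t=0$. All linear algebra below is done over $K$, so "zero" means identically zero, and signs refer to small $t>0$.

For a subset $S$ with $n$ elements, let $\Delta_S$ be the simplex of its Feynman parameters, with measure $\delta(1-\sum x_i)\prod dx_i$. Put $F=x^TYx$ and $\alpha=\alpha_S=(n-1)/2$. For a polynomial $\mathcal P$ define

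$$
J_S[\mathcal P](\lambda)=\Gamma(-\lambda)\int_{\Delta_S}\mathcal P\,(F-\mathrm i0)^\lambda,\qquad J_S=J_S[1],\qquad J_\emptyset=0 .
$$

This definition applies for $\operatorname{Re}\lambda>0$ and is extended by analytic continuation.

Factors in (1) with $\nu_i\le0$ are counted as part of the numerator. The coefficient of $q$ metric tensors and $n_i$ copies of $p_i$ is then [17]

$$
\frac{(-1)^{\nu+q+\sum n_i}}{2^q}\,e^{\gamma_E\epsilon}\mu^{2\epsilon}\,
J_{\{0,\dots,N-1\}}\!\left[\prod_i\frac{x_i^{\nu_i+n_i-1}}{\Gamma(\nu_i)}\right]\!\left(\tfrac d2-\nu+q\right),
$$

where $\nu=\sum\nu_i$. Thus $\lambda+\epsilon\in\frac12\mathbb Z$, and the terms of (2) can be written as $a(\lambda)\,t^{v\lambda+j/2}\ln^lt$.

The tangent space $L_S=\{e:\sum_{i\in S}e_i=0\}$ carries the Gram form $Q(e,e')=e^TYe'$, for which $Q(e,e)=(\sum e_ip_i)^2$. Call $S$ *regular* if $Q$ is non-degenerate on $L_S$. Single propagators are regular.

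For a tangent vector field $X$, Stokes' theorem reads

$$
\int_{\Delta_S}\operatorname{div}(hX)=-\sum_{i\in S}\int_{\Delta_{S\setminus i}}X_i\,h .
\tag{3}
$$

A constant field $e\in L_S$ gives

$$
J_S[\mathcal P\,\partial_eF](\lambda-1)=J_S[\partial_e\mathcal P](\lambda)+\sum_ie_i\,J_{S\setminus i}[\mathcal P](\lambda).
\tag{4}
$$

This identity is applied as follows.

1. If $S$ is regular, $F$ has a unique stationary point $b$ on the affine span of $\Delta_S$. Every affine function vanishing at $b$ is of the form $\partial_eF=2Q(e,x-b)$. Write $\mathcal P=\mathcal P(b)+\sum_a\mathcal P_a\,\partial_{e_a}F$ with $\deg\mathcal P_a<\deg\mathcal P$, and apply (4) to the sum.
2. If $S$ is not regular, take $e\ne0$ orthogonal to all of $L_S$. Then $\partial_eF$ is a constant. If it is nonzero, divide (4) by it.
3. If that constant is zero, write $\mathcal P=\partial_e\tilde{\mathcal P}$. Then (4) gives $J_S[\mathcal P]=-\sum_ie_iJ_{S\setminus i}[\tilde{\mathcal P}]$.

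Each step lowers $|S|$, or lowers $\deg\mathcal P$ at fixed $S$. The process ends with a finite combination of functions $J_S(\lambda+k)$, with $S$ regular and $k$ an integer. The coefficients lie in $K$ and do not depend on $\lambda$. It therefore suffices to prove the Theorem for $J_S$ with $S$ regular.

## III. The scales $r_S$ and a Mellin–Barnes recursion

For *every* $S$, regular or not, there are $b\in K^S$ and $(g,c)\ne(0,0)$ with

$$
Y_S\,b=c\,\mathbf 1,\qquad \sum_ib_i=g .
\tag{5}
$$

If $\mathbf 1=(1,\dots,1)$ lies in the image of $Y_S$, take $c=1$. Otherwise $\mathbf 1$ is not orthogonal to $\ker Y_S$, which gives a solution with $c=0$ and $g=1$.

Two solutions obey $cg'=b'^TY_Sb=c'g$, so $r_S=c/g\in K\cup\{\infty\}$ is well defined. Fix one solution for each $S$, normalized to $(g,c)=(1,r_S)$ or $(0,1)$. If $g=1$, then $b$ is a stationary point of $F$ and $F(b)=r_S$. For regular $S$ this is the only possibility, and $r_S=\det Y_S/\det G_S$.

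The field $X=gx-b$ has $\operatorname{div}X=2g\alpha$ and $X\cdot\nabla F=2(gF-c)$. Inserting it in (3) gives the dimensional recurrence [2, 18]

$$
g\,(\lambda+\alpha)J_S(\lambda)+c\,J_S(\lambda-1)=H_S(\lambda),\qquad
H_S=\tfrac12\sum_ib_iJ_{S\setminus i}.
\tag{6}
$$

By induction on $n$, this continues $J_S$ meromorphically to all $\lambda$.

Now let $n\ge2$ and $r=r_S\ne0,\infty$. For $0<s<1$ and $s-1<\operatorname{Re}\lambda<s$,

$$
\begin{aligned}
J_S(\lambda)={}&\frac{\Gamma(\alpha+1)}{(n-1)!}\,\frac{\Gamma(-\lambda)\Gamma(\lambda+1)}{\Gamma(\lambda+\alpha+1)}\,r^\lambda\\
&+\int_{\operatorname{Re}\sigma=s}\frac{d\sigma}{2\pi\mathrm i}\,
\frac{\pi}{\sin\pi(\sigma-\lambda)}\,\frac{\Gamma(\sigma+\alpha)}{\Gamma(\lambda+\alpha+1)}\,r^{\lambda-\sigma}H_S(\sigma),
\end{aligned}
\tag{7}
$$

where powers of $r$ mean powers of $r-\mathrm i0$. This is a variant of the recursion of [5]. The contour lies to the right of $\sigma=0$, so the formula remains valid when $F$ vanishes on part or all of a face.

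To derive (7), apply (3) with $X=x-b$ and $h(x)=\int_0^1d\tau\,\tau^{n-2}\phi(b+\tau(x-b))$. Since $\operatorname{div}(hX)=\phi$, this gives the cone decomposition of [19],

$$
\int_{\Delta_S}\phi=\sum_ib_i\int_0^1d\tau\,\tau^{n-2}\int_{\Delta_{S\setminus i}}\phi(b+\tau(x-b)).
$$

Take $\phi=\Gamma(-\lambda)(F-\mathrm i\eta)^\lambda$ with $\eta>0$. At the point $b+\tau(x-b)$, the base equals $A+B$ with $A=\tau^2(F(x)-\mathrm i\eta)$ and $B=(1-\tau^2)(r-\mathrm i\eta)$. For $0<\operatorname{Re}\lambda<s$,

$$
\Gamma(-\lambda)(A+B)^\lambda=\Gamma(-\lambda)B^\lambda+\int_{\operatorname{Re}\sigma=s}\frac{d\sigma}{2\pi\mathrm i}\,\Gamma(-\sigma)\Gamma(\sigma-\lambda)A^\sigma B^{\lambda-\sigma}.
$$

The $\tau$ integrals are Beta functions, and they yield (7) at finite $\eta$. The resulting integrand is bounded by a power of $|\sigma|$ times $e^{-\pi|\operatorname{Im}\sigma|}$, uniformly in $\eta$. The limit $\eta\to0$ can therefore be taken under the integral. Continuation in $\lambda$ gives the stated strip.

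The scales $r_S$ are related to the critical points of [12, 13]. The Lee–Pomeransky polynomial $\sum x_i+x^TYx$, restricted to the variables in $S$, is stationary at $x=-b/(2r_S)$ with value $-1/(4r_S)$. The Theorem thus shows that, at one loop and integer weights, these stationary values account for every $\epsilon$-dependent exponent.

## IV. Series expansions around singular points

The series of $J_S$ is built from those of its subsets, in order of increasing size.

1. If $n=1$, expand $J_S=\Gamma(-\lambda)\,r_S^\lambda$. A massless propagator gives zero.
2. If $r_S=\infty$, use $J_S(\lambda)=H_S(\lambda+1)$. If $r_S=0$, use $J_S=H_S/(\lambda+\alpha)$.
3. Otherwise insert the series of $H_S$ into (7), with $s\ne\frac12$. Treat each term $a(\sigma)\,t^{v\sigma+j/2}\ln^lt$ as follows.
   - If $v>v_S$, replace the integral by minus the sum of its residues to the right of the contour.
   - If $v<v_S$, replace it by the sum of its residues to the left.
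   - If $v=v_S$, keep the integral. The factor $t^{v\sigma}$ cancels against $r^{-\sigma}$.
4. Expand all powers of the analytic, nonvanishing function $r_S/t^{v_S}$ in $t$, under the integral sign where one remains.

The poles in step 3 are of two kinds. Those at $\sigma\in\lambda+\mathbb Z$ return terms with the same $v$. Those at $\sigma\in\frac12\mathbb Z$ give terms with $v=v_S$. They are the only source of half-integer powers and, when they are multiple poles, of logarithms.

Successive poles carry increasing powers of $t$, so finitely many contribute at each order. Each coefficient is built from Gamma functions, their derivatives, and at most $N-1$ convergent Mellin–Barnes integrations that do not involve $t$. No integration remains if nested subsets always have different $v_S$.

The Appendix proves that the output is the asymptotic expansion of $J_S$ as $t\to0^+$. It also shows that the coefficients are meromorphic with poles only in $\frac12\mathbb Z$. It remains to prove convergence and to bound the logarithms and pole orders.

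## V. Convergence and the number of logarithms

Let $S$ be regular. Assume that $F\not\equiv0$ on $\Delta_S$, since otherwise $J_S=0$.

As in [4, 20], add an auxiliary term $z$ to all squared masses, with $z$ on the negative imaginary axis. Fix the non-real value $\lambda_0=-1+\mathrm i$, and for $U\subseteq S$ put

$$f_U(z)=\Gamma(-\lambda_0)\int_{\Delta_U}(F+z)^{\lambda_0}.$$

The shift replaces $c$ by $D_U=gz+c$ in (6). Since $\partial_zJ(\lambda)=-J(\lambda-1)$, the recurrence becomes

$$
D_U\,f_U'=g_U(\lambda_0+\alpha_U)f_U-\tfrac12\sum_ib^U_i\,f_{U\setminus i}.
\tag{8}
$$

Solving this triangular system takes up to $N-1$ integrations, and each could produce a logarithm. The idea is to group the equations into at most $w+1$ blocks inside which none does.

### A. Zones

Let $u_1<\dots<u_M$ be the elements of $V$ together with the lowest order in $t$ among the $Y_{ij}$. Choose a large constant $R$ and then a small $t_0$. The points $|z|=R^{\pm1}t^{u_j}$ cut the ray into two kinds of zones:

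- *Windows* are the segments $R^{-1}\le|z|/t^{u_j}\le R$.
- *Gaps* are the segments between windows, and the two end segments reaching $0$ and $\infty$.

Between windows $j$ and $j+1$ use the variables $\xi=t^{u_{j+1}}/z$ and $\chi=z/t^{u_j}$. Only one of them is present in each end gap.

On a gap, $r_U$ is called *small* if $r_U/z$ is $\xi$ times a power series in $t$, or if $r_U=0$. It is called *large* if $z/r_U$ is $\chi$ times a power series in $t$, or if $r_U=\infty$. Every $r_U$ is one or the other.

Let $\Lambda=\frac12\mathbb Z+\mathrm i\mathbb Z$. A function has *degree at most $L$* if it has the following form, with all exponents $\beta,\beta'$ in $\Lambda$.

- On each gap it is a finite sum of terms $t^\beta z^{\beta'}\ln^lt\,\ln^{l'}\!z\;h(\xi,\chi,t)$ with $l+l'\le L$. Here $h$ is a power series converging absolutely for $|\xi|,|\chi|\le1/R$ and $|t|\le t_0$.
- On each window it is a finite sum of terms $t^\beta\ln^lt\sum_kh_k(z/t^{u_j})\,t^k$ with $l\le L$. Here the $h_k$ are continuous and $\sum_k\sup|h_k|\,t_0^k<\infty$.

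Degrees add under multiplication, and the following three properties hold.

**(i)** Elements of $K$ and the powers $D_U^\beta$ have degree 0. So does $f_U$ on the outermost gap.

On gaps this follows from the binomial series, once $R$ is large. On a window $z/t^{u_j}$ is imaginary and nonzero, while the leading coefficient of $r_U$ is real. The leading term of $D_U$ in $t$ therefore never vanishes there.

**(ii)** The value of a function at a zone boundary, regarded as a constant in $z$, has no higher degree than the function.

Indeed, at a boundary $z$, $\xi$ and $\chi$ are monomials in $t$.

**(iii)** Integration in $z$ from a zone boundary raises the degree by at most one.

On a window it does not raise the degree. On a gap, integrate term by term. The denominators that arise lie in $\Lambda$, so the nonzero ones have modulus at least $\frac12$, and absolute convergence is preserved. Only terms proportional to $1/z$ gain a logarithm. In particular, a function of degree 0 with no $1/z$ term has a primitive of degree 0 on that gap. The contributions of different zones are added using (ii).

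### B. Ordering of the scales

Let $z_0$ be the outermost zone boundary. A *chain* is a sequence $S_1\subset\dots\subset S_m=S$ with $S_{k-1}=S_k\setminus i_k$. The solution of (8) is

$$
f_S(z)=\sum_{\text{chains}}f_{S_1}(z_0)\prod_{k=2}^m\left(\tfrac12b^{S_k}_{i_k}\right)\varphi_m(z),
\tag{9}
$$

where for each chain

$$
D_k\varphi_k'=g_k(\lambda_0+\alpha_k)\varphi_k-\varphi_{k-1},\qquad \varphi_0=0,\qquad\varphi_k(z_0)=\delta_{k1}.
\tag{10}
$$

Only chains in which every $b^{S_k}_{i_k}$ is nonzero contribute.

**Lemma 1.** *A contributing chain can be cut into at most $w+1$ blocks such that, in each block and on each gap, the indices with small $r_k$ are consecutive.*

*Proof.* Descend the chain from $S$. Let $U$ be a regular member with stationary point $b$, and let $A=U\setminus i$ be the next member, so that $b_i\ne0$. Define $\omega\in L_U$ by $Q(\omega,e)=e_i$ for all $e\in L_U$. Then $L_A=\omega^\perp$ and $Q(\omega,\omega)=\omega_i$. There are two cases.

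Suppose $\omega_i\ne0$. Then $A$ is regular, and its signature has lost one direction with the sign of $\omega_i$. Its stationary point is $b-(b_i/\omega_i)\,\omega$, so

$$
r_A-r_U=b_i^2/\omega_i .
\tag{11}
$$

Suppose $\omega_i=0$. Then $\omega$ spans the null space of $Q$ on $L_A$. On $\Delta_A$ one has $\partial_\omega F=2(x_i-b_i)=-2b_i\ne0$. Hence $r_A=\infty$, and (5) forces $b^A$ to be proportional to $\omega$. If the chain continues, its next member is $A\setminus j$ with $\omega_j\ne0$. Its tangent space is a complement of $\omega$ in $\omega^\perp$. That member is therefore regular, and has lost one positive and one negative direction relative to $U$.

Now suppose that $Q$ has no more positive than negative directions on $L_S$; the opposite case is symmetric. Since $L_S$ is a subspace of the full tangent space, it has at most $w$ positive directions. Cut the chain between $U$ and $A$ whenever $\omega_i\ge0$. Each cut uses up a positive direction, so there are at most $w$ cuts.

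By (11), the scales within a block decrease as the chain descends, and an infinite scale can occur only as the top member. The members of a monotone real sequence that lie in an interval around zero are consecutive. ∎

### C. A block produces no logarithms

**Lemma 2.** *The system (10) restricted to one block, with no source in its first equation, has a fundamental matrix $\Psi$ such that $\Psi$ and $\Psi^{-1}$ have degree 0.*

*Proof.* First work in a single zone. Put $h_k=D_k^{\lambda_0+\alpha_k}$, which equals 1 if $r_k=\infty$. Define column $j$ by $\varphi_k=0$ for $k<j$, $\varphi_j=h_j$, and

$$
\varphi_k=-h_k\int\frac{\varphi_{k-1}}{D_kh_k}\,dz\qquad(k>j).
$$

On a window, integrate from an endpoint; the result has degree 0. On a gap, take termwise primitives. By (iii) it suffices to show that no integrand contains $1/z$.

*Suppose $r_j$ is small.* As long as $r_k$ stays small, the integrand is $z^{\alpha_j-\alpha_k-1}$ times a power series in $1/z$. All its exponents are below $-1$, because $\alpha_k>\alpha_j$. Hence $\varphi_k$ is again $z^{\lambda_0+\alpha_j}$ times such a series. Once a large $r_k$ is reached, all later ones are large by Lemma 1. From then on the integrands have exponents in $\lambda_0+\frac12\mathbb Z$, which are not real.

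*Suppose $r_j$ is large.* Then every $\varphi_k$ is a power series in $z$, by induction on $k$. For large $r_k$ the integrand is itself a power series. For small $r_k$ its exponents lie in $-\lambda_0+\frac12\mathbb Z$, so no logarithm appears and $\varphi_k=\sum_{\mu\in\mathbb Z}y_\mu z^\mu$. For $\mu<0$, equation (10) gives

$$(\lambda_0+\alpha_k-\mu)\,y_\mu=r_k(\mu+1)\,y_{\mu+1}.$$

Thus $y_{-1}=0$, and then $y_\mu=0$ for all $\mu<0$.

Each zone therefore has a triangular fundamental matrix of degree 0 with diagonal entries $h_k$. By (i), its inverse also has degree 0. Matching these matrices at the zone boundaries multiplies them by constant matrices, which together with their inverses have degree 0 by (ii). This gives $\Psi$ on the whole ray. ∎

### D. Completion of the proof

In the first block, the solution of (10) has degree 0 by Lemma 2. A later block that starts at index $k$ has the solution

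$$
-\Psi(z)\int_{z_0}^z\Psi^{-1}\,(1,0,\dots,0)^T\,\frac{\varphi_{k-1}}{D_k}\,dz'.
$$

By (iii), each new block raises the degree by at most one. Lemma 1 and (9) then show that **$f_S$ has degree at most $w$**.

The original integral is recovered by the dimension-changing transform [4],

$$
\Gamma(\lambda-\lambda_0)\,J_S(\lambda)=\int_0^{-\mathrm i\infty}dz\,z^{\lambda-\lambda_0-1}f_S(z).
\tag{12}
$$

At fixed $x$ this is a Beta integral. The integrations can be exchanged when $\operatorname{Re}\lambda$ is negative and close to zero, because $|F|^{\operatorname{Re}\lambda}$ is then integrable.

Integrate (12) zone by zone and term by term. In the two end gaps, do so where $\operatorname{Re}\lambda$ is sufficiently positive or sufficiently negative, respectively, and continue analytically.

Windows give functions entire in $\lambda$, with at most $w$ logarithms. On a gap, the primitive of $z^{\lambda+\beta-1}\ln^{l'}\!z$ is a combination of the terms

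$$\frac{z^{\lambda+\beta}\ln^{l'-k}\!z}{(\lambda+\beta)^{k+1}},\qquad 0\le k\le l'.$$

It follows that $J_S$ is a finite sum of terms

$$t^{u_j\lambda+\beta}\,\ln^lt\;h(\lambda,t),\qquad \beta\in\Lambda,\quad l\le w.$$

Each $h$ is a power series in $t$ that converges for $|t|\le t_0$, locally uniformly for $\lambda\notin\Lambda$. Its poles in $\lambda$ have order at most $w+1-l$.

For generic $\lambda$, distinct pairs $(u_j,\beta)$ give distinct exponents. Asymptotic expansions in complex powers and logarithms are unique. After like terms are collected, this convergent series must therefore coincide with the output of Section IV.

In particular, only $v\in V$ and $\beta\in\frac12\mathbb Z$ survive, and the coefficients have no poles outside $\frac12\mathbb Z$. The maximum principle extends the uniform convergence across the remaining points of $\Lambda$. Together with Section II, this proves the Theorem. ∎

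## VI. Examples

**A leading Landau singularity, for any $N$.** Let $v_S>0$, and let every proper subset $U$ have a finite nonzero scale with $v_U=0$. By (6), $H_S(\sigma)$ then has no poles for $\operatorname{Re}\sigma<0$.

The contour in (7) is closed to the left. The residue at $\sigma=0$ cancels the first term, which leaves

$$
\begin{aligned}
J_S(\lambda)={}&\sum_{k\ge0}(-r)^k\,\frac{\Gamma(\lambda+\alpha-k)}{\Gamma(\lambda+\alpha+1)}\,H_S(\lambda-k)\\
&+\Gamma(-\lambda-\alpha)\,r^{\lambda+\alpha}\sum_{k\ge0}\frac{r^k}{k!}\,H_S(-\alpha-k).
\end{aligned}
$$

For the equal-mass bubble, $r=m^2-p^2/4$ and $H_S(\sigma)=\frac12\Gamma(-\sigma)m^{2\sigma}$. The second line sums to $\sqrt{\pi/p^2}\,\Gamma(-\lambda-\frac12)\,r^{\lambda+1/2}$, which is the potential region [8].

**A pentagon with a Glauber region.** The pentagon of [10] has, in suitable units,

$$F=t\,x_0+(x_1-x_2)(x_3-x_4),\qquad\lambda=-3-\epsilon .$$

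Its Gram and Cayley determinants both vanish identically. Two applications of step 2 of Section II give

$$J(\lambda)=\frac{J_+(\kappa)+J_-(\kappa)}{2t^2}+(\text{terms with }v=0),\qquad\kappa=\lambda+2 .$$

Here $J_\pm$ are the triangles with $F=t\,x_0\pm x_1x_3$. They have $b=(1\mp2t,\pm t,\pm t)$, $r=t\mp t^2$, and

$$
H(\sigma)=\Gamma(-\sigma)\left[\frac{1\mp2t}{2}\,(\pm1-\mathrm i0)^\sigma\,\frac{\Gamma(\sigma+1)^2}{\Gamma(2\sigma+2)}\pm\frac{t^{\sigma+1}}{\sigma+1}\right].
$$

The first term in the bracket gives the integrand of (7) a double pole at $\sigma=-1$. The leading part of $J_\pm$ with $v=1$ is

$$\pm\,\Gamma(-\kappa-1)\,t^{\kappa+1}\left[\ln(\pm1-\mathrm i0)-\ln t+C(\kappa)\right],$$

with the same $C$ for both signs. The terms $\ln t$ and $C$ cancel in the sum, and the pentagon contains $\frac{\mathrm i\pi}{2}\Gamma(\epsilon)\,t^{-2-\epsilon}$. This is the Glauber term, obtained without locating the region.

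**Sharpness of the bounds.** For $w\ge1$ take $N=2w+1$ and

$$F=t+x_1x_2+x_3x_4+\dots+x_{2w-1}x_{2w}.$$

The signature is $(w,w)$. In the unit square, the set $x_1x_2<y$ has area $y(1-\ln y)$. The simplex contains the cube of side $1/(2w)$ and lies in the unit cube. The volume of $\{F-t<y\}$ is therefore bounded above and below by multiples of $y^w\ln^w(1/y)$ for small $y$.

For real $\lambda<-w$, it follows that $J$ is of exact order $t^{\lambda+w}\ln^w(1/t)$. Hence $l=w$ occurs in (2). At $t=0$ the same estimate gives a pole of order $w+1$ at $\lambda=-w$.

A pentagon in signature $(2,2)$ can thus contain $\ln^2t$ at generic dimension. By the Theorem, no one-loop integral with real Minkowski momenta can.

## VII. Summary and remaining limitations

Every integral of the form (1) has a convergent expansion along any real meromorphic path in kinematic space. Linear algebra gives a complete list of possible exponents, and a recursion over subsets of propagators gives the coefficients. The signature of the Gram matrix sharply bounds the logarithms and poles. Several limitations remain.

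1. The set $V$ can be larger than necessary, since all coefficients with a given $v$ may vanish, as at a pseudo-threshold. The algorithm detects this order by order, but no closed criterion is given.
2. The terms with a given $v$ collect all regions with the same $\epsilon$-dependence. They are not identified here with individual expanded integrands. The method of regions as a prescription, and the proposals of [12, 13] at generic weights, are therefore not proved.
3. When nested subsets share the same $v_S$, the coefficients can contain Mellin–Barnes integrals. Their reduction to polylogarithms has not been carried out.
4. Several small parameters must be tied to a single $t$. Complex masses and linear propagators are not covered.

## Appendix: Remainder estimates

Write $y=\operatorname{Im}\sigma$ and $E(y)=e^{\pi\max(y,0)}$. Call a meromorphic function $a(\sigma)$ *admissible* if its poles lie in $\frac12\mathbb Z$ and, in every vertical strip, $|a(\sigma)|\le C|y|^kE(y)$ for $|y|\ge1$ and some $C,k$.

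**Claim.** The algorithm produces admissible coefficients. On any vertical line whose real part is not in $\frac12\mathbb Z$, and for any $m$, a finite truncation of its output approximates $J_S(\sigma)$ with error at most $C\,t^m(1+|y|)^kE(y)$.

The proof is by induction on $n$. Steps 1 and 2 are immediate. For step 3, write $r=\rho\,t^{v_S}\theta(t)$ with $\theta(0)=1$, and put

$$
\mathcal K(\lambda,\sigma)=\frac{\pi\,\rho^{\lambda-\sigma}}{\sin\pi(\sigma-\lambda)}\,\frac{\Gamma(\sigma+\alpha)}{\Gamma(\lambda+\alpha+1)} .
$$

Let $y'=\operatorname{Im}\lambda$. Since $\arg\rho\in\{0,-\pi\}$, one has $|\rho^{\lambda-\sigma}|\le C\,E(y'-y)$. Stirling's formula then gives, in vertical strips and away from poles,

$$
|\mathcal K|\,E(y)\le C\,(1+|y|+|y'|)^k\,E(y')\,e^{-\pi|y-y'|/2}.
\tag{A1}
$$

Integration against $\mathcal K$ therefore preserves the required type of bound.

Insert a truncation of $H_S$ into (7), and Taylor-expand $\theta^{\lambda-\sigma}$. Because $\theta>0$, its Taylor coefficients and remainders grow only polynomially in $|y-y'|$. By (A1), both remainders contribute errors of the required form, of arbitrarily high order in $t$.

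What is left is a finite sum of integrals of $\mathcal K\,a(\sigma)\,t^{(v-v_S)\sigma}$, each multiplied by a polynomial in $\lambda-\sigma$.

- If $v\ne v_S$, move the contour in the direction that raises the power of $t$. By (A1), the horizontal segments vanish and the displaced integral is again an error of the required form. The residues crossed are those of step 3, and they are admissible functions of $\lambda$.
- If $v=v_S$, the integral is a coefficient. It is continued to any other strip by moving the contour together with $\lambda$. This picks up finitely many residues at $\sigma\in\frac12\mathbb Z$, so by (A1) the coefficient is admissible.

This proves the Claim for $s-1<\operatorname{Re}\lambda<s$. The strips for different $s$ overlap, so by uniqueness of asymptotic expansions they give a single series on $-1<\operatorname{Re}\lambda<1$.

That series satisfies (6) term by term for $0<\operatorname{Re}\lambda<1$, and hence for all $\lambda$ by continuation. Since $r\ne0$, equation (6) can be solved in both directions, and it carries the error bound to every other line. ∎
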